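\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Na}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\sP}{\mathsf P}
\newcommand{\sI}{\mathsf I}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mbt}{\mathbf t}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{The Auslander--Reiten translate on lattices of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

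\begin{abstract}
For a finite set $L$ of monomials closed under least common multiples, we
study the Auslander--Reiten translate on the derived category of multigraded
modules presented in degrees from $L$. When $L$ is a box, Brun and Fl{\o}ystad
computed its iterates on monomial quotient rings and showed that it is
periodic. We compute the cohomology modules and Betti spaces of all iterates
for every $L$. When $L$ consists of the $P$-partitions bounded by $t$ on a
minuscule poset $P$ with Coxeter number $h$, we prove that the period is
exactly $t+h$. This completes the proof of a conjecture of Chapoton and
Y{\i}ld{\i}r{\i}m, and shows that plane partitions in a box form a
fractionally Calabi--Yau lattice, as Chapoton predicted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $K$ and put $S=K[x_1,\dots,x_n]$. The positively
$\mbt$-determined modules of E.~Miller, \cite{Mi}, are the $\N^n$-graded
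modules with generators and relations in the box $[\mathbf 0,\mbt]$. Their
derived category carries a Nakayama functor, which up to a shift is the
Auslander--Reiten translate. M.~Brun and G.~Fl{\o}ystad, \cite{BF}, applied
all iterates of this functor to a monomial quotient ring $S/I$, and expressed
the cohomology modules and Betti spaces by simplicial complexes. The first
iterate contains the formulas of Hochster, \cite{Ho}, and Gr\"abe, \cite{Gr},
for local cohomology. They also showed that the functor is periodic, as
K.~Yanagawa, \cite{Ya}, had done in the square free case. Both results are
obtained by writing the box as a product of chains and reducing to one variable.

\medskip
Here we replace the box by an arbitrary finite set $L\subseteq\N^n$ which
contains $0$ and is closed under componentwise maximum. Every finite lattice
occurs in this way. Let $\Na$ be the corresponding Nakayama functor. Our first
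results extend the formulas of \cite{BF} to every $L$. For $k\ge0$ we give a
complex of free modules, with its differential, which represents $\Na^k(S/I)$,
Theorem \ref{complex}. For every $k\in\Z$ we obtain the multigraded cohomology
of $\Na^k(S/I)$, its $S$-module structure, and the Betti spaces from explicit
simplicial complexes, Theorem \ref{cohomology}.

These complexes grow with $k$, so one wants to know when the iterates repeat.
This is the harder question. For a poset $P$ on $\{1,\dots,n\}$ let $L(P,t)$
consist of the $a\in[0,t]^n$ such that $a_i\ge a_j$ whenever $i\le j$ in $P$.
Our main result, Theorem \ref{period}, says that if $P$ is a minuscule poset
with Coxeter number $h$, then
\[ \Na^{\,t+h}\cong[\,nt\,]\qquad\text{on }L(P,t)\text{, for every }t\ge1, \]
and that no smaller positive power of $\Na$ is a shift. Disjoint unions with a
common $h$ are allowed. An antichain has $h=2$ and gives the period $t+2$ of
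\cite{BF}.

\medskip
For $t=1$ the periodicity is a conjecture of F.~Chapoton and
E.~Y{\i}ld{\i}r{\i}m. Y{\i}ld{\i}r{\i}m, \cite{Yi}, proved it on the
Grothendieck group for all minuscule posets except the shifted staircases.
T.~Gottesman, \cite{Go}, proved it on the derived category for the other two
infinite families, and records that the shifted staircases remain open. Her
theorem on rectangles is also the case where $P$ is a chain and $t$ is
arbitrary. When $P$ is a rectangle and $t$ is arbitrary, $L(P,t)$ is the
lattice of plane partitions in a box. Chapoton, \cite{Ch}, was led by
MacMahon's formula to predict that this lattice is fractionally Calabi--Yau,
that is, that a power of $\Na$ is a shift. He made the same prediction for
cyclically symmetric and for totally symmetric plane partitions. We prove all
three, Corollary \ref{box} and Theorem \ref{symmetric}. Other lattices from his
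program are treated by B.~Rognerud, \cite{Ro}, M.~Kleinau, \cite{Kl}, and
S.~Pan, \cite{Pa}. We do not prove his conjecture on root posets, nor the
equivalences with Fukaya--Seidel categories proposed in \cite{Ch}.

The proofs in \cite{Go,Kl,Ro} find enough interval modules which $\Na$
permutes up to shift. We follow supports instead. On supports $\Na$ acts by a
multivalued form of rowmotion; a link between the two on the Grothendieck group
is given in \cite{MTY}. Rowmotion itself does not in general have the expected
small order on plane partitions, see \cite{DPS}, but O.~Pechenik,
\cite{Pe1,Pe2}, showed that it does so along the boundary, in the language of
increasing tableaux. We prove a boundary statement of this kind for the
multivalued map. We then show that an autoequivalence of the derived category
is controlled by what it does on the boundary.

\medskip
The paper is arranged as follows. Section \ref{sec:setup} introduces the
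modules and the functor, and Section \ref{sec:main} states the results. In
Section \ref{sec:supports} we show that an autoequivalence which respects a few
support conditions shifts all simple modules. Section \ref{sec:paths} turns
this into a combinatorial criterion for periodicity. In Section
\ref{sec:minuscule} we verify the criterion for all minuscule posets at once,
by means of Dynkin quivers. The proofs are completed in Section \ref{sec:proofs}.

\section{The Nakayama functor on $L$-determined modules}\label{sec:setup}

This section fixes the notation and recalls the one resolution that we need.

\subsection{$L$-determined modules}
Let $L\subseteq\N^n$ be finite, contain $0$, and be closed under the
componentwise maximum $\vee$. Then $L$ is a lattice. Any finite lattice has
such an embedding: send $a$ to the indicator vector of $\{b: a\not\le b\}$. A
finitely generated $\N^n$-graded module is \emph{$L$-determined} if it has a
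presentation by sums of modules $S(-a)$ with $a\in L$.

A \emph{$KL$-module} is a functor from $L$ to finite dimensional vector spaces.
For a convex subset $Y$ of $L$, the module $K\{Y\}$ is $K$ on $Y$ and zero
elsewhere, with identity maps inside $Y$. The indecomposable projective,
injective and simple modules are
\[ \sP_a=K\{b:b\ge a\},\qquad \sI_a=K\{b:b\le a\},\qquad K_a=K\{a\}. \]
For $b\in\N^n$ let $\lfloor b\rfloor$ be the largest element of $L$ below $b$.
The functor $M\mapsto\bigoplus_bM_{\lfloor b\rfloor}$ is exact and fully
faithful, and takes $\sP_a$ to $S(-a)$. We use it to identify $KL$-modules with
$L$-determined modules. Minimal projective resolutions then become minimal free
resolutions.

\subsection{The Nakayama functor}
Let $\D$ be the bounded derived category of $KL$-modules. The \emph{Nakayama
functor} $\Na$ acts on a complex of projectives by replacing each $\sP_a$ by
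$\sI_a$, and each inclusion $\sP_a\to\sP_b$ by the surjection $\sI_a\to\sI_b$.
It is an autoequivalence of $\D$, it satisfies Serre duality
\begin{equation}\label{serre}
\Hom(C,C')^*\cong\Hom(C',\Na C),
\end{equation}
and $\Na[-1]$ is the Auslander--Reiten translate, \cite{Ha}. For
$L=[\mathbf0,\mbt]$ the functor $\Na_{\mbt}^{\mathbf 1}$ of \cite{BF} is
$\Na[-n]$. The Betti spaces of $C$ vanish in degrees outside $L$, and for
$r\in L$ they are
\[ B_i(C)_r=H_i(K\otimes_S^{\mathbf L}C)_r=\Hom(C,K_r[i])^*. \]

\subsection{Taylor resolutions}
For $a\in L$ and $G\subseteq L$ put
\[ K(a;G)=K\{b: b\ge a\text{ and }b\not\ge g\text{ for all }g\in G\}. \]
Its \emph{Taylor resolution} has a summand $\sP_{a\vee\bigvee A}$ in
homological degree $|A|$ for each $A\subseteq G$, with the simplicial
differential. Indeed, in a degree $b\ge a$ this is the augmented chain complex
of the simplex on $\{g\in G:g\le b\}$. For lattices it is the antichain
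resolution of \cite{IM}.

Let $Q$ be the set of join-irreducible elements of $L$, and $C_r$ the set of
upper covers of $r$. Then
\[ \sP_r=K(r;\emptyset),\qquad K_r=K(r;C_r),\qquad
   \sI_r=K(0;\{q\in Q:q\not\le r\}). \]
If $G\subseteq L$ is the set of exponents of the generators of a monomial ideal
$I$, then $S/I=K(0;G)$.

\section{Cohomology and periodicity of the iterates}\label{sec:main}

We now state the main results. Their proofs are in Section \ref{sec:proofs}.

\subsection{Simplicial complexes from lattices}

\begin{defn}
Let $a\in L$, $G\subseteq L$ and $k\ge0$. Given $A_0\subseteq G$ and
$A_1,\dots,A_k\subseteq Q$, put $a_0=a\vee\bigvee A_0$ and $a_s=\bigvee A_s$
for $s\ge1$. The simplicial complex $\Gamma^k(a;G)$, on the disjoint union of
$G$ and $k$ copies of $Q$, has as faces the tuples $\sigma=(A_0,\dots,A_k)$
such that
\[ q\not\le a_{s-1}\quad\text{for all }q\in A_s\text{ and }1\le s\le k. \]
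The \emph{label} of $\sigma$ is $\lambda(\sigma)=a_k$. For an order ideal $J$
of $L$, the faces with label in $J$ form a subcomplex $\Gamma^k(a;G)_J$.
\end{defn}

Let $F^k(a;G)$ be the complex of free modules supported on this labelled
complex, as in \cite{BPS}. It has a summand $S(-\lambda(\sigma))$ in
homological degree $|\sigma|$ for each face $\sigma$. The differential is the
simplicial boundary, with $\sigma\setminus v$ multiplied by
$x^{\lambda(\sigma)-\lambda(\sigma\setminus v)}$.

\begin{thm}\label{complex}
For every $L$ and every $k\ge0$ we have $\Na^kK(a;G)\cong F^k(a;G)$ in $\D$.
\end{thm}

\subsection{Nakayama cohomology}

\begin{thm}\label{cohomology}
Let $I$ be a monomial ideal generated in a set of degrees $G\subseteq L$, and
let $J=\{a\in L:x^a\notin I\}$. Let $r\in L$ and $k\ge0$.

a. With $\Gamma=\Gamma^k(0;G)$ we have
\[ H^{-i}\Na^k(S/I)_r\cong\widetilde H_{i-1}(\Gamma_{\le r}),\qquad
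   B_i(\Na^k(S/I))_r\cong\widetilde H_{i-1}(\Gamma_{\le r},\Gamma_{<r}). \]

b. For the negative iterates we have
\begin{align*}
H^{i}\Na^{-k}(S/I)_r&\cong\widetilde H^{i-1}(\Gamma^k(r;\emptyset)_J),\\
B_{-i}(\Na^{-k-1}(S/I))_r&\cong\widetilde H^{i-1}(\Gamma^k(r;C_r)_J).
\end{align*}

c. For $r\le r'$ in $L$, multiplication by $x^{r'-r}$ on these cohomology
modules is induced by the inclusions $\Gamma_{\le r}\subseteq\Gamma_{\le r'}$
and $\Gamma^k(r';\emptyset)_J\subseteq\Gamma^k(r;\emptyset)_J$ respectively.

d. For any $C$ in $\D$, the complex $(\Na^{-k}C)_r$ is quasi-isomorphic to the
complex of degree preserving maps $\Hom_S(F^k(r;\emptyset),C)$.
\end{thm}

\begin{remark}
For a box, the one variable calculation of \cite{BF} shows that
$\Na^{-k}\sP_r$ and $\Na^{-k}K_r$ are shifts of interval modules. An interval
module $K\{[u,v]\}$ is $K(u;G)$, where $G$ consists of the
$u+(v_j+1-u_j)\varepsilon_j$ with $v_j<t_j$. The complex $\Gamma^0(u;G)_J$ is
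then the complex $\Delta_u^v$ of \cite{BF}. So for a box the layers can be
traded for a change of interval, and one arrives at their smaller complexes.
\end{remark}

\subsection{Periodicity}
The connected minuscule posets, with their sizes $n$ and Coxeter numbers $h$,
are the following. The cominuscule posets form the same list.
\[
\begin{array}{l|c|c}
P&n&h\\ \hline
\text{rectangle }[a]\times[b]&ab&a+b\\
\text{shifted staircase with $m$ rows}&m(m+1)/2&2m\\
\text{double tailed diamond of type }D_m&2m-2&2m-2\\
\text{type }E_6&16&12\\
\text{type }E_7&27&18
\end{array}
\]

\begin{thm}\label{period}
Let $P$ be a minuscule poset with Coxeter number $h$, or a disjoint union of
such posets, and let $n=|P|$. Let $t\ge1$ and $L=L(P,t)$. Over any field there
is an isomorphism of functors
\[ \Na^{\,t+h}\cong[\,nt\,], \]
and no smaller positive power of $\Na$ is a shift.
\end{thm}

In the normalization of \cite{BF} this reads $(\Na[-n])^{t+h}\cong[-hn]$. By
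Theorem \ref{cohomology}a., every iterate on $S/I$ is now computed by a complex
$\Gamma^k$ with $0\le k<t+h$. The first two rows of the table give the following.

\begin{cor}\label{box}
a. On the lattice of plane partitions in an $a\times b\times c$ box,
$\Na^{a+b+c}\cong[abc]$.

b. On the lattice of symmetric plane partitions in an $m\times m\times c$ box,
$\Na^{2m+c}\cong[cm(m+1)/2]$.
\end{cor}

Part b. with $c=1$ is the open case of the Chapoton--Y{\i}ld{\i}r{\i}m
conjecture. Two more symmetry classes follow from the same argument.

\begin{thm}\label{symmetric}
In a $t\times t\times t$ box, the lattice of cyclically symmetric plane
partitions satisfies $\Na^{3t}\cong[(t^3+2t)/3]$, and the lattice of totally
symmetric plane partitions satisfies $\Na^{3t}\cong[t(t+1)(t+2)/6]$. In both
cases no smaller positive power is a shift.
\end{thm}

\section{Supports over distributive lattices}\label{sec:supports}

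In this section and the next, $Q$ is a nonempty finite poset and $L=\J(Q)$ is
its lattice of order ideals. We show that certain support conditions, if they
are preserved by an autoequivalence, force all others to be preserved.

\subsection{Simple modules}
For $y\in L$ let $\Add y$ be the set of minimal elements of $Q\setminus y$, and
$\Rem y$ the set of maximal elements of $y$. The ideal generated by $q$ is
$\langle q\rangle$. The Taylor resolution of $K_y$ has the terms
$\sP_{y\cup A}$ with $A\subseteq\Add y$. Dually, $K_z$ has an injective
resolution with the terms $\sI_{z\setminus B}$, $B\subseteq\Rem z$. Hence for
$C$ in $\D$ the complex $\RHom(C,K_z)$ has a finite filtration with subquotients
\begin{equation}\label{koszul}
(C_{z\setminus B})^*[-|B|],\qquad B\subseteq\Rem z.
\end{equation}
For $y,z\in L$ we write
\[ y\to z\qquad\text{if}\qquad y\cup z=y\cup\Add y. \]
The smallest such $z$ is the ideal generated by $\Add y$. Passing from $y$ to
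this ideal is \emph{rowmotion}, which is a permutation of $L$.

\begin{lem}\label{simple}
The complex $\Na K_y$ has cohomology only in degree $-|\Add y|$. This
cohomology is $K$ at the $z$ with $y\to z$, and zero elsewhere.
\end{lem}
\begin{proof}
The complex $(\Na K_y)_z$ has as a basis the $A\subseteq\Add y$ with
$z\subseteq y\cup A$. If there are any, they are the sets between
$z\setminus y$ and $\Add y$. The complex is then acyclic unless
$z\setminus y=\Add y$.
\end{proof}

\subsection{Stable sets}
For any subset $Y$ of $L$, let $\D_Y$ consist of the complexes whose cohomology
vanishes outside $Y$. It is the triangulated subcategory generated by the $K_y$
with $y\in Y$. Orthogonals below refer to $\RHom$. If $U$ is an order filter of
$L$ with complement $V$, then $\D_U$ is generated by the $\sP_y$ with $y\in U$,
and $\D_V$ by the $\sI_y$ with $y\in V$. Therefore
\begin{equation}\label{perp}
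\D_V=\D_U^\perp,\qquad \D_U={}^\perp\D_V,\qquad \D_V^\perp=\Na\D_U,
\end{equation}
where the last equation follows from the second and \eqref{serre}.

Fix a $K$-linear triangle autoequivalence $\Phi$ of $\D$, and call $Y$
\emph{stable} if $\Phi\D_Y=\D_Y$. Unions and intersections of stable sets are
stable. By \eqref{perp}, so is the complement of a stable filter or of a stable
ideal. For $q\in Q$ and $w\in L$ put
\[ U_q=\{y:q\in y\},\qquad V_q=\{y:q\notin y\},\qquad W_w=\{y:y\supseteq w\}. \]

\begin{lem}\label{toggle}
Let $q\in\Rem w$. If $U_q$ and $W_w$ are stable, then so is $W_{w\setminus q}$.
\end{lem}
\begin{proof}
Put $E=\{y:q\in\Add y\}$. Let $W$ be any stable filter of $L$, and put
$Z=\{y\in E: y\cup q\notin W\}$. We claim that
\begin{equation}\label{claim}
\D_{V_q}\cap{}^\perp\D_{U_q\setminus W}=\D_{V_q\setminus Z}.
\end{equation}
Let $C\in\D_{V_q}$ and $z\in U_q\setminus W$. A term of \eqref{koszul} is
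acyclic unless $q\in B$. If $q\in B$, then $z\setminus B$ lies in $E$, and it
lies in $Z$ because $(z\setminus B)\cup q\subseteq z\notin W$. So
$\RHom(C,K_z)=0$ when the support of $C$ avoids $Z$. Otherwise, choose $y$
minimal among the elements of $Z$ in the support, and take $z=y\cup q$. Then
$B=\{q\}$ gives the only term which is not acyclic, and $\RHom(C,K_z)\ne0$.
This proves \eqref{claim}, and so $V_q\setminus Z$ is stable.

For $W=\emptyset$ we find that $V_q\setminus E$ is stable. This is an order
ideal of $L$, since it consists of the $y$ which miss some element below $q$.
Intersecting its complement with $V_q$, we see that $E$ is stable. For $W=W_w$
we conclude that $W_w\cup(E\cap(V_q\setminus Z))$ is stable, and this set is
$W_{w\setminus q}$.
\end{proof}

\begin{defn}
A subset $X$ of $Q$ is \emph{closed} if $p<q$ and
$\langle q\rangle\setminus\langle p\rangle\subseteq X$ imply $p\in X$. A subset
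is \emph{forcing} if $Q$ is the only closed set containing it.
\end{defn}

\begin{prop}\label{rigid}
Suppose $U_q$ is stable for all $q$ in a forcing set. Then there is an integer
$e$ such that $\Phi K_y\cong K_y[e]$ for all $y\in L$.
\end{prop}
\begin{proof}
Let $X$ be the set of $q$ with $U_q$ stable. Suppose $p<q$ and
$\langle q\rangle\setminus\langle p\rangle\subseteq X$. Start from the stable
set $W_{\langle q\rangle}=U_q$ and remove the elements of
$\langle q\rangle\setminus\langle p\rangle$ one at a time, from the top down.
By Lemma \ref{toggle}, $W_{\langle p\rangle}=U_p$ is stable. So $X$ is closed,
and $X=Q$.

Each singleton $\{y\}$ is an intersection of sets $U_q$ and $V_q$, and hence is
stable. Thus $\Phi K_y\cong K_y[e_y]$ for some $e_y$. If $z$ covers $y$, then
$\Hom(K_y,K_z[i])$ is nonzero exactly for $i=1$, by \eqref{koszul}. This gives
$e_y=e_z$, so $e_y$ is constant.
\end{proof}

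\section{Paths of order ideals}\label{sec:paths}

Assume now that all maximal chains of $Q$ have $\rho$ elements, and that $Q$
has an order reversing involution $q\mapsto q^*$. Ranks run from $1$ to $\rho$,
so that $\rk q+\rk q^*=\rho+1$. We derive periodicity of $\Na$ from a property
of the relation $\to$.

\subsection{Reciprocity}
A \emph{path} is a sequence $(y_s)_{s\in\Z}$ in $L$ with $y_s\to y_{s+1}$ for
all $s$. Every finite piece $y_0\to\dots\to y_m$ extends to a path, by
rowmotion and its inverse.

\begin{defn}
An element $q\in Q$ is \emph{reciprocal} if for every path and every $s$ we
have $q^*\in y_s$ or $q\in y_{s+\rk q}$.
\end{defn}

This is modelled on the reciprocity of Grinberg and Roby for birational
rowmotion, \cite{GR}. The next lemma plays the part that evacuation has in
\cite{Pe1}.

\begin{lem}\label{reverse}
If $q$ is reciprocal, then so is $q^*$.
\end{lem}
\begin{proof}
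A sequence $(y_s)$ of arbitrary subsets of $Q$ is a path if and only if, for
all $p$ and $s$,
\begin{equation}\label{local}
\text{all lower covers of $p$ lie in }y_s\iff p\in y_s\cup y_{s+1}.
\end{equation}
Indeed, the implication from right to left makes $y_s$ an order ideal, and then
the left side says $p\in y_s\cup\Add y_s$.

Given a path, put $z_s=\{p:p\in y_{\rk p-s}\}$. All lower covers of $p$ lie in
$z_s$ if and only if they lie in $y_{\rk p-1-s}$. By \eqref{local} this means
$p\in y_{\rk p-1-s}\cup y_{\rk p-s}$, that is, $p\in z_{s+1}\cup z_s$. So
$(z_s)$ is a path. As $q$ is reciprocal, $q\in z_{-s+\rk q}$ or
$q^*\in z_{-s}$. These say that $q\in y_s$ or $q^*\in y_{s+\rk q^*}$.
\end{proof}

\subsection{A criterion for periodicity}

\begin{lem}\label{half}
If $q$ is reciprocal, then $\Na^{\rk q}\D_{V_{q^*}}=\D_{U_q}$.
\end{lem}
\begin{proof}
Let $m=\rk q$. By Lemma \ref{simple}, $\Na^mK_y$ is supported on the $z$ which
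can be reached from $y$ in $m$ steps. Hence
$\Na^m\D_{V_{q^*}}\subseteq\D_{U_q}$.

The map $y\mapsto Q\setminus y^*$ is an order reversing involution of $L$.
Together with vector space duality it gives a contravariant autoequivalence of
$\D$. This exchanges $\D_{U_q}$ and $\D_{V_{q^*}}$, and by \eqref{serre} it
conjugates $\Na$ to $\Na^{-1}$. Applying it to the inclusion above, we get
$\Na^{-m}\D_{U_q}\subseteq\D_{V_{q^*}}$.
\end{proof}

\begin{prop}\label{criterion}
If the reciprocal elements form a forcing set, then
$\Na^{\rho+2}\cong[\,|Q|\,]$, and no smaller positive power of $\Na$ is a shift.
\end{prop}
\begin{proof}
Let $q$ be reciprocal. By Lemmas \ref{reverse} and \ref{half},
$\Na^{\rk q^*}\D_{V_q}=\D_{U_{q^*}}$. Taking right orthogonals and using
\eqref{perp}, we get $\Na^{\rk q^*+1}\D_{U_q}=\D_{V_{q^*}}$. Now apply
$\Na^{\rk q}$ and Lemma \ref{half}. The result is
$\Na^{\rho+2}\D_{U_q}=\D_{U_q}$. So Proposition \ref{rigid} applies to
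$\Phi=\Na^{\rho+2}$, and $\Phi K_y\cong K_y[e]$ for all $y$.

Let $Q_s$ be the ideal of elements of rank at most $s$. For $s<\rho$ the only
$z$ with $Q_s\to z$ is $Q_{s+1}$, so
$\Na K_{Q_s}\cong K_{Q_{s+1}}[\,|Q_{s+1}\setminus Q_s|\,]$. Moreover
$K_Q=\sP_Q$ is sent to $\sI_Q=\sP_\emptyset$, and this is sent to
$\sI_\emptyset=K_\emptyset$. Hence $e=|Q|$. The $\rho+2$ modules in this cycle
are pairwise nonisomorphic, so no smaller positive power is a shift.

It remains to pass from objects to functors, for which we follow \cite{Ro}. The
functor $\Phi[-e]$ is given by a complex of bimodules over the incidence
algebra. It fixes all simple modules, so it preserves the category of modules
and fixes each $\sP_y$. It is therefore the twist by an algebra automorphism
which fixes the primitive idempotents. Such an automorphism multiplies the
basis element $y\subseteq z$ by a scalar $c_{yz}$, where
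$c_{\emptyset y}c_{yz}=c_{\emptyset z}$. Thus it is inner, and $\Phi[-e]$ is
isomorphic to the identity.
\end{proof}

\section{Minuscule posets}\label{sec:minuscule}

The purpose of this section is to find enough reciprocal elements in
$P\times[t]$ when $P$ is a connected minuscule poset. The question is
combinatorial, so we are free to use an auxiliary category over $\C$. The idea
of studying minuscule posets through generic nilpotent endomorphisms is due to
Garver, Patrias and Thomas, \cite{GPT}.

\subsection{The Auslander--Reiten quiver}
Let $\mathcal T$ be the bounded derived category of complex representations of
a quiver whose graph $\Delta$ is a simply laced Dynkin diagram with Coxeter
number $h$. Write $\tau$ for its Auslander--Reiten translate and $\nu=\tau[1]$
for its Serre functor. We recall the following from \cite{Ha}.

The indecomposables are the vertices $(i,\ell)$ of the quiver $\Z\Delta$. Here
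$i\in\Delta$, and the \emph{level} $\ell$ is an integer whose parity is fixed
by a two-colouring of $\Delta$. There is an arrow $(i,\ell)\to(j,\ell+1)$ when
$i$ and $j$ are adjacent. Morphisms are linear combinations of walks along
arrows, modulo the mesh relations. We have
\[ \tau(i,\ell)=(i,\ell-2),\qquad \nu(i,\ell)=(i',\ell+h-2), \]
where $i\mapsto i'$ is the diagram involution $-w_0$.

Let $M=(\omega,1)$, where $\omega$ is a vertex with coefficient $1$ in the
highest root. We may view $M$ as the projective representation at $\omega$.
Then $\dim\Hom(M,x)\le1$ for every indecomposable $x$. Put
\[ P=\{x:\Hom(M,x)\ne0\}. \]
The arrows between elements of $P$ form the Hasse diagram of the minuscule
poset of $(\Delta,\omega)$, and all connected minuscule posets arise in this
way, see \cite{GPT}. The least element is $M$, the greatest is $\nu M$, and the
rank is the level, from $1$ to $h-1$.

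The map $(i,\ell)^*=(i',h-\ell)$ is an anti-automorphism of $\Z\Delta$ with
$M^*=\nu M$. Hence
$\dim\Hom(M,x^*)=\dim\Hom(x,\nu M)=\dim\Hom(M,x)$, and $*$ is an order
reversing involution of $P$. For a rectangle it is the rotation by $180$ degrees.

\begin{lem}\label{order}
For $x,x'\in P$ the following are equivalent: (i) $x\le x'$; (ii) $\Z\Delta$
has a walk from $x$ to $x'$; (iii) $\Hom(x,x')\ne0$; (iv) some map $x\to x'$ is
nonzero on $\Hom(M,x)$.
\end{lem}
\begin{proof}
If (iv) holds, then some walk is nonzero on $\Hom(M,x)$, and all its vertices
lie in $P$. So (iv) implies (i) and (iii), and each of these implies (ii). We
prove that (ii) implies (iv) by induction on the length of the walk.

Suppose the length equals the distance between the two underlying vertices of
$\Delta$. The walk then lies in a slice of $\Z\Delta$. This slice is the set of
indecomposable injectives for some orientation of $\Delta$, and $M$ is an
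indecomposable representation for that orientation. So $\Hom(M,-)$ restricted
to the slice is an indecomposable representation of a tree. Its support is
connected, and its maps inside the support are nonzero. As its spaces have
dimension at most one, (iv) follows.

Otherwise the length exceeds the distance by at least two. The socle of the
functor $\Hom(M,-)$ is at $\nu M$, and $x\ne\nu M$. So some arrow $x\to v$ is
nonzero on $\Hom(M,x)$. Then $v\in P$, and there is a shorter walk from $v$ to $x'$.
\end{proof}

For an order ideal $w$ of $P$, let $A(w)$ and $R(w)$ be the direct sums of the
objects in $\Add w$ and $\Rem w$. Choose $f_w\colon M\to A(w)$ with all
components nonzero. By Lemma \ref{order}, a nonzero map $M\to x$ with $x\in P$
factors through $f_w$ if and only if $x\notin w$.

\begin{lem}\label{triangle}
The cone of $f_w$ is isomorphic to $\tau^{-1}R(w)$.
\end{lem}
\begin{proof}
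Form a triangle $A(w)[-1]\xrightarrow{u}C\to M\xrightarrow{f_w}A(w)$. There are
no nonzero maps between different summands of $A(w)$, so no split epimorphism
from $A(w)$ to an indecomposable kills $f_w$. This means that $u$ is in the radical.

The kernel of $\Hom(u,-)$ is the cokernel of $\Hom(f_w,-)$. This functor is
$\C$ on $w$ and zero elsewhere, and by Lemma \ref{order} its socle has one
simple summand at each element of $\Rem w$. On the other hand, the socle of
$\Hom(C,-)$ has one simple summand at $\nu c$ for each indecomposable summand
$c$ of $C$. By Serre duality this socle is killed by composition with any
radical map into $C$, so it lies in the kernel of $\Hom(u,-)$. The two socles
therefore agree. Hence $\nu C\cong R(w)$ and $C[1]\cong\tau^{-1}R(w)$.
\end{proof}

\subsection{Nilpotent endomorphisms}
For an indecomposable $Z$ and any $X$ in $\mathcal T$ put
\[ d_Z(X)=\min_N\,\dim\operatorname{coker}\Hom(Z,N), \]
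where $N$ runs over the nilpotent endomorphisms of $X$. This is the least
number of generators of $\Hom(Z,X)$ as a $\C[N]$-module. In particular
$d_Z(X)>0$ if and only if $\Hom(Z,X)\ne0$.

List the indecomposable summands of $X$ so that all nonzero maps between
nonisomorphic summands go forward, for instance by level. After a change of
basis among isomorphic summands, any given nilpotent endomorphism becomes
strictly triangular. So the minimum is attained on a nonempty Zariski open
subset of the vector space of strictly triangular endomorphisms.

\begin{lem}\label{monotone}
If every indecomposable summand of $X'$ is a summand of $X$, then
$d_Z(X')\le d_Z(X)$.
\end{lem}
\begin{proof}
For $N$ nilpotent on $X$, the endomorphism
$(v_1,\dots,v_j)\mapsto(Nv_j,v_1,\dots,v_{j-1})$ of $X^j$ is nilpotent and has
the same cokernel on $\Hom(Z,-)$. So $d_Z(X^j)\le d_Z(X)$, and we may assume
that $X=X'\oplus X''$.

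Take a strictly triangular $N$ attaining $d_Z(X)$, and write it in blocks as
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$.
Replacing $\delta$ by $\delta+c$, for a general nonzero scalar $c$, does not
increase the dimension of the cokernel. Since $\delta+c$ is invertible, the new
cokernel is that of $\alpha-\beta(\delta+c)^{-1}\gamma$. This is a strictly
triangular endomorphism of $X'$.
\end{proof}

We write $\chi(x)=\dim\Hom(M,x)$ for the indicator function of $P$.

\begin{prop}\label{step}
Assume $\Delta\ne A_1$. Let $w_1\subseteq\dots\subseteq w_t$ be order ideals of
$P$, and put $A=\bigoplus_lA(w_l)$ and $R=\bigoplus_lR(w_l)$. If $Z$ is
indecomposable and $d_{\tau Z}(R)>0$, then
\[ d_Z(A)\ge d_{\tau Z}(R)+\chi(\nu Z)-\chi(\tau Z). \]
\end{prop}
\begin{proof}
Put $H=\Hom(Z,-)$. By Serre duality, $\dim H(M)=\chi(\nu Z)$ and
$\dim H(M[1])=\chi(\tau Z)$.

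\emph{Step 1. We may assume that each $H(f_{w_l})$ is injective.} There is
nothing to prove unless $x=\nu Z$ lies in $P$. In that case $H(f_{w_l})$ is
dual to $\Hom(A(w_l),x)\to\Hom(M,x)$, which is onto if $x\notin w_l$. Suppose
$x\in w_l$ and let $v\in\Rem w_l$. The space $\Hom(\tau Z,v)$ is dual to
$\Hom(v,\tau x)$. If it were nonzero, there would be a walk from $v$ through
$\tau x$ to $x$, and Lemma \ref{order} would give $v<x$. This is impossible, so
$\Hom(\tau Z,R(w_l))=0$.

Now delete all the $w_l$ which contain $x$. This does not decrease
$d_{\tau Z}(R)$, since an endomorphism of the remaining summands may be
extended by zero. In particular some $w_l$ remains. By Lemma \ref{monotone} the
deletion does not increase $d_Z(A)$.

\emph{Step 2. Choice of an endomorphism.} Write $A_l=A(w_l)$ and $f_l=f_{w_l}$.
If $a\in\Add w_l$, $a'\in\Add w_{l'}$ and $a<a'$, then
$a\in w_{l'}\setminus w_l$, so $l<l'$. Hence, by Lemma \ref{order}, we may list
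the summands of $A$ by increasing $l$, and the strictly triangular
endomorphisms form the space
$\mathfrak n=\bigoplus_{l<l'}\Hom(A_l,A_{l'})$.

For $N\in\mathfrak n$ put $f'_l=N^{l-1}f_1$, a map
$M\to A_l\oplus\dots\oplus A_t$. Consider the condition that for each $l$ the
components of $f'_l$ in all summands of $A_l$ are nonzero. It is Zariski open.
It is also nonempty: $f_{l+1}=g_lf_l$ for some $g_l\colon A_l\to A_{l+1}$, and
$N=\sum g_l$ has $f'_l=f_l$. So we may choose $N$ which satisfies this
condition and attains $d_Z(A)$.

The components of $f'_l$ in $A_{l'}$, for $l'>l$, factor through $f_l$. Its
component in $A_l$ is $f_l$ followed by a diagonal automorphism. Therefore
\[ f'=(f'_1,\dots,f'_t)\colon M^t\to A \]
is $\bigoplus_lf_l$ followed by a triangular automorphism of $A$. It follows
that $H(f')$ is injective. By Lemma \ref{triangle} there is a triangle
\[ M^t\xrightarrow{f'}A\to\tau^{-1}R\to M^t[1]. \]

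\emph{Step 3. Counting generators.} We have $N^t=0$, so $Nf'=f'\epsilon$, where
$\epsilon$ is the nilpotent Jordan block on $M^t$. Complete $(\epsilon,N)$ to
an endomorphism $(\epsilon,N,N')$ of the triangle. Its $t$-th power is
$(0,0,N'^{\,t})$. Thus $N'^{\,t}$ factors through $\tau^{-1}R\to M^t[1]$ and is
killed by this map, which gives $N'^{\,2t}=0$. We obtain an exact sequence of
$\C[u]$-modules
\[ 0\to H(M^t)\to H(A)\to H(\tau^{-1}R)\to H(M^t[1]), \]
with $u$ acting nilpotently on each term.

The first term is free of rank $\chi(\nu Z)$ over the self-injective ring
$\C[u]/(u^t)$, and $H(A)$ is a module over this ring. So the first map splits,
and its cokernel has $d_Z(A)-\chi(\nu Z)$ generators. The last term has
$\chi(\tau Z)$ generators, and none of its submodules needs more. Hence
\[ d_{\tau Z}(R)=d_Z(\tau^{-1}R)\le d_Z(A)-\chi(\nu Z)+\chi(\tau Z).\qedhere \]
\end{proof}

\subsection{Reciprocal elements}
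On $Q=P\times[t]$ we use the involution $(p,l)^*=(p^*,t+1-l)$. The rank of
$(p,l)$ is $\rk p+l-1$, so $\rho=h+t-2$.

\begin{prop}\label{faces}
All elements of $P\times\{1\}$ and of $P\times\{t\}$ are reciprocal.
\end{prop}
\begin{proof}
By Lemma \ref{reverse} it suffices to treat $(p,1)$. Let $m=\rk p$, and let
$(y_s)$ be a path with $(p^*,t)\notin y_0$. We must show that $(p,1)\in y_m$.

The layers $\{x:(x,l)\in y_s\}$, $1\le l\le t$, form a chain of order ideals of
$P$. Let $A^s$ and $R^s$ be the objects attached to this chain in Proposition
\ref{step}. Suppose $x$ is a summand of $A^s$, and let $l$ be least with
$(x,l)\notin y_s$. Then $(x,l)\in\Add y_s$. Since
$y_s\cup y_{s+1}=y_s\cup\Add y_s$, the element $(x,l)$ lies in $y_{s+1}$ and is
maximal there. Thus
\begin{equation}\label{summands}
\text{every indecomposable summand of $A^s$ is a summand of $R^{s+1}$.}
\end{equation}

For $0\le s\le m-1$ put $Z_s=\tau^{m-1-s}p$ and $d_s=d_{Z_s}(A^s)$. The
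formulas for $\tau$, $\nu$ and $*$ give $\nu Z_s=(\tau^sp)^*$. Since
$(p^*,t)\notin y_0$, some summand $a$ of $A^0$ satisfies $a\le p^*$. Then
$\Hom(Z_0,a)$, being dual to $\Hom(a,p^*)$, is nonzero. So $d_0\ge1$.

Let $1\le s\le m-1$ and suppose $d_{s-1}>0$. By \eqref{summands} and Lemma
\ref{monotone} we have $d_{Z_{s-1}}(R^s)\ge d_{s-1}$. Proposition \ref{step}
now gives
\[ d_s\ge d_{s-1}+\chi(\tau^sp)-\chi(\tau^{m-s}p). \]
Put $E=\{j\ge0:\tau^jp\in P\}$. Then $0\in E$, and $2j<m$ for $j\in E$ because
$\tau^jp$ has level $m-2j$. Adding up the inequalities obtained so far, we get
\[ d_s\ge|\{j\in E:j\le s\}|-|\{j\in E:j\ge m-s\}|. \]
An element $j$ of the second set satisfies $0<j<m-j\le s$. So the second set is
a proper subset of the first, and $d_s>0$.

By induction $d_{m-1}>0$. As $Z_{m-1}=p$, Lemma \ref{order} shows that some
summand $a$ of $A^{m-1}$ satisfies $a\ge p$. By \eqref{summands}, $a$ lies in a
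layer of $y_m$. Hence $(p,1)\in y_m$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

In the first two proofs $L$ is again an arbitrary finite lattice, and $Q$ is
its set of join-irreducibles.

\begin{proof}[Proof of Theorem \ref{complex}]
For $k=0$ this is the Taylor resolution. Given the result for $k$, the complex
$\Na F^k(a;G)$ has a summand $\sI_{\lambda(\sigma)}$ for each face $\sigma$.
Let $T_b$ be the Taylor resolution of $\sI_b$ on the set
$\{q\in Q:q\not\le b\}$. For $b'\le b$ the complex $T_b$ is a subcomplex of
$T_{b'}$, and the inclusion lifts the surjection $\sI_b\to\sI_{b'}$.

Replacing each $\sI_{\lambda(\sigma)}$ by $T_{\lambda(\sigma)}$ therefore gives
a double complex, whose total complex maps quasi-isomorphically to
$\Na F^k(a;G)$. It has a summand $\sP_{\bigvee A}$ for each pair $(\sigma,A)$
such that no element of $A$ is below $\lambda(\sigma)$. These pairs are the
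faces of $\Gamma^{k+1}(a;G)$. If the vertices of the new layer are ordered
last, the total differential is the simplicial one. So the total complex is
$F^{k+1}(a;G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cohomology}]
In degree $r$, the complex $F^k(0;G)$ is the augmented chain complex of
$\Gamma_{\le r}$, with a face $\sigma$ in homological degree $|\sigma|$. After
tensoring with $K$ only the faces with label $r$ remain. This proves a. and the
first half of c.

Part d. follows from
$(\Na^{-k}C)_r=\RHom(\sP_r,\Na^{-k}C)=\RHom(\Na^k\sP_r,C)$ and Theorem
\ref{complex}. Since $S/I=K\{J\}$, the complex $\Hom_S(F^k(a;G'),S/I)$ is the
augmented cochain complex of $\Gamma^k(a;G')_J$, for any $a$ and $G'$. This
gives the first formula in b. It also gives the second, because by \eqref{serre}
\[ B_{-i}(\Na^{-k-1}(S/I))_r\cong\Hom(K_r[-i],\Na^{-k}(S/I))
   \cong\Hom(\Na^kK_r,(S/I)[i]). \]

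Finally, the quasi-isomorphisms in the preceding proof commute with the maps
$F^k(r';\emptyset)\to F^k(r;\emptyset)$ given by inclusion of faces. So these
maps represent $\Na^k$ of the inclusion $\sP_{r'}\to\sP_r$, which is the second
half of c.
\end{proof}

\begin{proof}[Proof of Theorem \ref{period}]
Sending $a$ to $\{(p,l):l\le a_p\}$ identifies $L(P,t)$ with $\J(Q)$, where
$Q=P\times[t]$. Here $\rho+2=t+h$ and $|Q|=nt$. A path in $\J(Q)$ restricts to
a path over each connected component of $P$. So by Proposition \ref{faces} all
elements of $P\times\{t\}$ are reciprocal.

This set is forcing. Indeed
$\langle(p,l+1)\rangle\setminus\langle(p,l)\rangle\subseteq P\times\{l+1\}$, so
a closed set containing $P\times\{l+1\}$ contains $P\times\{l\}$. Now apply
Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
Let $\mathfrak G$ be the cyclic group of order three or the symmetric group,
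acting on the coordinates of $[t]^3$. The lattice in question is $\J(Q)$, where
$Q$ is the poset of orbits. It has $\rho=3t-2$, and $|Q|$ is $(t^3+2t)/3$ or
$t(t+1)(t+2)/6$ respectively. The involution
$(i,j,l)^*=(t+1-i,t+1-j,t+1-l)$ descends to $Q$.

By \eqref{local}, a path in $\J(Q)$ is a path of $\mathfrak G$-invariant ideals
of $[t]^3$. Proposition \ref{faces} for the square $P=[t]\times[t]$ shows that
the orbit of each $(i,j,t)$ is reciprocal. These are all the orbits with
largest coordinate $t$.

Suppose a closed set contains all orbits with largest coordinate greater than
$l$, where $l<t$. Let $p\in[t]^3$ have largest coordinate $l$, and obtain $q$
by raising one such coordinate to $l+1$. Any point below $q$ with all
coordinates at most $l$ is below $p$. Hence the closed set contains the orbit
of $p$. By descending induction on $l$ the reciprocal elements form a forcing
set, and Proposition \ref{criterion} applies.
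\end{proof}

\end{document}
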